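# Critical temperature and free energy of mean-field spin systems from the topology of configuration space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equality of a topological and a thermodynamic critical energy, known for the XY model on the complete graph, is extended to arbitrary couplings of mean-field type and made quantitative. We compute the exponential growth rate of the number of cohomology classes of configuration space that survive below a given potential energy. The formula holds for spins on spheres and on projective spaces, and requires no symmetry among the sites. For isotropic O(n) models with pair couplings of either sign, a phase transition occurs if and only if this rate has a corner. The corner lies at the critical energy and its slope is $1/(nT_c)$. For every potential in the class, the energies at which the cohomology classes appear determine the free energy at all temperatures. On graphs of large degree these energies, counted as a spectrum, also give the free energy of the corresponding quantum model.

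---

According to the topological hypothesis [1], a phase transition reflects a change in the topology of the region $M_v$ of configuration space where the potential energy per particle is at most $v$. Casetti, Cohen and Pettini [2] supported it by showing that, for the XY model on the complete graph, the last such change occurs at a level $v_c$ equal to the mean potential energy $u_c$ at the transition. They also asked which topological changes matter, and proposed rapid growth of the number of critical points as a criterion. Morse numbers and Euler characteristics were later obtained for this model [3] and for its many-body relatives [4], and Betti numbers for the antiferromagnet [5].

The subsequent evidence is mixed [6]. Topological and thermodynamic singularities may lie at different energies [7], and a transition may occur where there are no critical points [8]; see Ref. [9] for a reformulation. There are positive results for discrete spins [10], and a recent curvature criterion for rotors coupled through finitely many collective modes [11]. On general graphs, the critical points suggest an approximate relation between the O(n) and Ising densities of states [12], but they cannot be listed as they can on the complete graph.

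In this Letter we dispense with that list. We compute a topological invariant of $M_v$, to exponential accuracy, for all potentials of mean-field type. From it we derive $v_c=u_c$ for arbitrary isotropic pair couplings in this class, a necessary and sufficient condition for their transition, and the value of $T_c$. We then show that the same cohomology classes determine the whole free energy. The invariant is a version of the homological entropy of Bertelson and Gromov [13], who proved its existence and concavity for lattice systems and evaluated it for independent rotors. The class of potentials is borrowed from the theory of nonlinear large deviations [14]. The new ingredient is a min-max inequality, Eq. (8), for fields that depend on the configuration.

We begin with the topological tools. The space $X$ of a single spin is one of the following:

- a sphere $S^{n-1}$ in $E=\mathbb R^n$, $n\ge2$, in which case we set $q=2$;
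- the projective space of $\mathbb R^q$ or $\mathbb C^q$, realized as the rank-one projectors in the space $E$ of self-adjoint matrices, with $h\cdot s=\mathrm{tr}(hs)$.

The XY model has $X=S^1$. The convex hull $B$ of $X$ is the unit ball or the set of density matrices. For $h\in E$, let $\lambda_0(h)\ge\dots\ge\lambda_{q-1}(h)$ be $\pm|h|$ or the eigenvalues of $h$. For $z\in B$, let $p_0(z)\ge\dots\ge p_{q-1}(z)$ be $(1\pm|z|)/2$ or the eigenvalues of $z$. The entropy $S(z)=-\sum_a p_a\ln p_a$ is concave, each $\lambda_a$ is 1-Lipschitz, and [15]

$$\sum_a p_a(z)\lambda_{q-1-a}(h)\le h\cdot z\le\sum_a p_a(z)\lambda_a(h),\tag{1}$$

$$P(h):=\ln\sum_a e^{\lambda_a(h)}=\max_{z\in B}\,[h\cdot z+S(z)].\tag{2}$$

The upper bound in (1) is attained after a suitable rotation of $z$. Single-spin functions evaluated on $N$-tuples are summed over the sites, as in $S(m)=\sum_iS(m_i)$.

We use singular cohomology with $\mathbb Z_2$ coefficients [16]. One has $H^*(X)=\mathbb Z_2[x]/(x^q)$, and $x^a$ is Poincaré dual to a submanifold $L$ that we call *of type $a$*. For a sphere, $L$ is $X$ if $a=0$ and a point if $a=1$. For a projective space, $L$ is a projective subspace of codimension $a$.

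The cohomology of the configuration space $M=X^N$ has as a basis the $q^N$ monomials $x^{\mathbf a}=\prod_ix_i^{a_i}$. Each vanishes on the complement of any product $\prod_iL_i$ with $L_i$ of type $a_i$. We say that a class *survives* on $Y\subset M$ if its restriction to $Y$ is nonzero. Given a potential $V$, we put

$$M_v=\{s\in M:V(s)\le Nv\},\qquad r(v)=\operatorname{rank}\,[H^*(M)\to H^*(M_v)].\tag{3}$$

The function $r$ increases from $0$ to $q^N$. For smooth $V$ it jumps only at critical values of $V/N$. It is a lower bound for the total Betti number of $M_v$, and unlike that number it is stable under small perturbations [17].

Next we specify the models. We call $V:B^N\to\mathbb R$ *of mean-field type* if there is a compact convex set $K=-K\subset E^N$ such that, for all $m,m'\in B^N$,

$$V(m)-V(m')\le\|m-m'\|_K:=\max_{h\in K}h\cdot(m-m'),\qquad \max_{h\in K}|h|\le R\sqrt N,\qquad \mathbb E\|g\|_K\le\eta N.\tag{4}$$

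Here $g$ is a standard Gaussian vector, $R$ is fixed and $\eta$ is small. One may think of $K$ as the set of local fields that the system can produce. The symbol $o(N)$ will denote a quantity whose ratio to $N$ tends to zero as $N\to\infty$ and $\eta\to0$. It is uniform in everything except $X$, $R$ and the auxiliary constants that have been fixed.

The basic example is $V(m)=-\frac12m\cdot Jm-b\cdot m$, where $J$ is a symmetric operator on $E^N$, $\|J\|$ and $|b|/\sqrt N$ are bounded, and $\mathrm{tr}J^2/N\to0$. Taking $K=\{Jz+\theta b:|z_i|\le1,\ |\theta|\le1\}$ gives

$$\mathbb E\|g\|_K\le\sum_i\mathbb E|(Jg)_i|+|b|\le\sqrt{N\,\mathrm{tr}J^2}+|b|.$$

This covers couplings of size $O(1/D)$, with any signs, on any graph of maximal degree $D\to\infty$. A second example is $V=NF(\Pi m/\sqrt N)$, where $F$ is $R$-Lipschitz and $\Pi$ is an orthogonal projection of rank $k\ll N$. Here $K$ is the ball of radius $R\sqrt N$ in the range of $\Pi$, and $\eta=R\sqrt{k/N}$.

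Our main result compares $r(v)$ with the function

$$\sigma(v)=\max\{S(m)/N:\ m\in B^N,\ V(m)\le Nv\},\tag{5}$$

where the maximum over the empty set is $-\infty$.

*Given $X$, $R$ and $\delta>0$, there exist $\eta>0$ and $N_0$ such that, for every $N\ge N_0$, every potential satisfying (4) and every $v$,*

$$\sigma(v-\delta)-\delta\ \le\ \frac1N\ln r(v)\ \le\ \sigma(v+\delta)+\delta .\tag{6}$$

The proof uses three standard facts, in which $\Lambda>0$ is a fixed constant.

*(i)* By Sudakov's inequality [18], $K$ contains a net of at most $e^{C\eta N}$ points that comes within distance $\sqrt{\eta N}$ of each of its points. Hence $\Lambda K$ has a net of $e^{o(N)}$ points such that each $h\in\Lambda K$ has a net point $h'$ with $\sum_i|h_i-h_i'|=o(N)$.

*(ii)* Let $\omega_i$ be independent random variables, and let $F_i(h_i,\omega_i)$ be $A$-Lipschitz in $h_i$ and zero at $h_i=0$, with $A$ fixed. With probability tending to one,

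$$\sup_{h\in\Lambda K}\Big|\sum_i\big[F_i(h_i,\omega_i)-\mathbb EF_i(h_i,\omega_i)\big]\Big|=o(N).\tag{7}$$

Indeed, for fixed $h$, Hoeffding's inequality bounds the probability of a deviation $\epsilon N$ by $2\exp[-\epsilon^2N/(2A^2\Lambda^2R^2)]$. A union bound over the net and the Lipschitz property give (7).

*(iii)* A continuous function of $(s,h)\in M\times\Lambda K$ that is concave in $h$ has a continuous *near-maximizer* $h(s)$, that is, one that attains the maximum over $h$ to within 1. The maximizer at one point has this property in a neighborhood, and these local choices can be averaged with a partition of unity.

Write $\lambda_{\mathbf a}(h)=\sum_i\lambda_{a_i}(h_i)$. Both halves of (6) will follow from one inequality.

*If $x^{\mathbf a}$ survives on $Y\subset M$ and $h:Y\to\Lambda K$ is continuous, then some $s\in Y$ satisfies*

$$h(s)\cdot s\le\lambda_{\mathbf a}(h(s))+o(N).\tag{8}$$

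To prove it, consider first one spin in a field $h$. Let $\phi^h_t$ be the gradient flow of $h\cdot s$ in the case of a sphere, and the flow induced by $e^{th}$ in the case of a projective space. It is smooth in all variables, and $h\cdot\phi^h_t(s)$ is nondecreasing in $t$. For $|h|\le1$ and $L$ of type $a$, set

$$f_t(h,L)=\max_{y\in L}\ h\cdot\phi^h_{-t}(y).$$

This is nonincreasing in $t$. At fixed $t$ it is Lipschitz in $h$, uniformly in $L$.

Choose $L$ at random from the rotation-invariant distribution. For each $h$, almost surely $f_t(h,L)\to\lambda_a(h)$ as $t\to\infty$. On a sphere this is immediate for $a=0$ or $h=0$. Otherwise it holds because every point except $h/|h|$ flows down to $-h/|h|$.

On a projective space, the Courant–Fischer principle gives $f_t\ge\lambda_a$. For the opposite bound, split a vector of the linear subspace $L$ as $\xi_++\xi_-$, where $\xi_+$ is its component along the eigenvalues strictly larger than $\lambda_a$. These span at most $a$ dimensions, so almost surely $|\xi_+|\le C_L|\xi_-|$ throughout $L$. The ratio $|e^{-th}\xi_+|/|e^{-th}\xi_-|$ then tends to zero uniformly on $L$, which proves the claim. By dominated convergence and Dini's theorem,

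$$\kappa_t:=\max_a\ \max_{|h|\le1}\ [\mathbb Ef_t(h,L)-\lambda_a(h)]\longrightarrow0 .$$

For arbitrary $h$, put $\tilde h=h/(1+|h|)$ and

$$F_t(h,L)=(1+|h|)f_t(\tilde h,L)=\max_{y\in L}\ h\cdot\phi^{\tilde h}_{-t}(y).$$

Since $(1+|h|)\,|\tilde h-\tilde h'|\le2|h-h'|$, the function $F_t$ is Lipschitz on all of $E$. It vanishes at $h=0$, and $\mathbb EF_t(h,L)\le\lambda_a(h)+\kappa_t(1+|h|)$. Now fix $t$ and draw independent $L_i$ of types $a_i$. By (7), there is an outcome for which

$$\sum_iF_t(h_i,L_i)\le\lambda_{\mathbf a}(h)+\kappa_t(1+\Lambda R)N+o(N)\qquad\text{for all }h\in\Lambda K.\tag{9}$$

Define $\Gamma:Y\to M$ by $\Gamma(s)_i=\phi_t^{\tilde h_i(s)}(s_i)$. Decreasing $t$ to zero deforms $\Gamma$ into the inclusion of $Y$, so $\Gamma^*x^{\mathbf a}\ne0$. Therefore $\Gamma(s)\in\prod_iL_i$ for some $s\in Y$. At this configuration, $h_i(s)\cdot s_i\le F_t(h_i(s),L_i)$ for every $i$. Summing over $i$ and using (9), with $t$ as large as we please, gives (8).

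We turn to the upper bound in (6). We may assume that $M_v$ is nonempty, so that $\sigma(v+\delta)\ge0$. Take $\Lambda=(\ln q)/\delta$. By (2) and the minimax theorem,

$$G(s):=\max_{h\in\Lambda K}[h\cdot s-P(h)]=\min_{m\in B^N}[\Lambda\|s-m\|_K-S(m)].$$

Let $s\in M_v$. If $V(m)\le N(v+\delta)$, the last bracket is at least $-N\sigma(v+\delta)$. Otherwise $\|s-m\|_K>\delta N$ by (4), and the bracket is nonnegative because $S(m)\le N\ln q$. Thus $G\ge-N\sigma(v+\delta)$ on $M_v$.

Apply (8) on $M_v$ to a near-maximizer of $h\cdot s-P(h)$. For each surviving $x^{\mathbf a}$ we obtain an $h\in\Lambda K$ with

$$\lambda_{\mathbf a}(h)-P(h)\ge-N\sigma(v+\delta)-o(N).$$

By (i), $h$ may be taken in the net. For fixed $h$, the numbers $e^{\lambda_{\mathbf a}(h)-P(h)}$ sum to one over $\mathbf a$, so each net point accounts for at most $e^{N\sigma(v+\delta)+o(N)}$ monomials. There are $e^{o(N)}$ net points, and the surviving monomials span the image in (3). This proves the upper bound.

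For the lower bound we combine (8) with the classical cup-product argument of Lusternik and Schnirelmann. Fix $m\in B^N$ and cover $M$ by the open sets

$$U=\{s:\|s-m\|_K<\delta N\},\qquad U'=\{s:\|s-m\|_K>\delta N/2\}.$$

Draw the exponents $a_i$ independently, giving the value $a$ probability $p_a(m_i)$, and let $\bar a_i=q-1-a_i$. By (7) and the left half of (1), there is a set $\mathcal A$ of probability at least $3/4$ on which

$$\lambda_{\bar{\mathbf a}}(h)\le h\cdot m+o(N)\qquad\text{for all }h\in K.$$

Let $h(s)\in K$ be a near-maximizer of $h\cdot(s-m)$. If $x^{\bar{\mathbf a}}$ survived on $U'$ for some $\mathbf a\in\mathcal A$, Eq. (8) would give a point of $U'$ with $\|s-m\|_K\le o(N)$. This is impossible for large $N$ and small $\eta$. So all these complementary monomials vanish on $U'$.

Suppose that a nonempty sum $y$ of distinct monomials $x^{\mathbf a}$, $\mathbf a\in\mathcal A$, vanishes on $U$. We may take $y$ homogeneous. Pick one of its terms $x^{\mathbf a}$. The product $y\,x^{\bar{\mathbf a}}$ is zero, because its factors vanish on two open sets that cover $M$. But any other term of $y$ has some exponent larger than the corresponding $a_i$, and is annihilated by $x^{\bar{\mathbf a}}$. Hence $y\,x^{\bar{\mathbf a}}=\prod_ix_i^{q-1}\neq0$, a contradiction.

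The monomials indexed by $\mathcal A$ are therefore linearly independent on $U$. Minus the logarithm of the probability of $\mathbf a$ has mean $S(m)$ and variance $O(N)$, so Chebyshev's inequality gives $|\mathcal A|\ge e^{S(m)-O(\sqrt N)}$. If $V(m)\le N(v-\delta)$, then $U\subset M_v$ by (4). Maximizing over $m$ completes the proof of (6).

The function $\sigma$ is often explicit. If $V=NF(N^{-1}\sum_im_i)$, concavity of $S$ gives $\sigma(v)=\max\{S(z):F(z)\le v\}$. This one expression covers the complete-graph models of Refs. [2–5], with or without a field.

As a second case, take O(n) spins with symmetric couplings $J_{ij}\ge0$ of unit row sums. Then $-2V(m)\le|m|^2$, with equality for uniform $m$. Moreover

$$\ln2-S(z)=\sum_{k\ge1}\frac{|z|^{2k}}{2k(2k-1)}\tag{10}$$

is convex and increasing in $|z|^2$. By Jensen's inequality,

$$\sigma(v)=S(z)\quad\text{with }|z|=\sqrt{-2v},\qquad -\tfrac12\le v\le0,\tag{11}$$

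whatever the graph. This includes Kac potentials of diverging range, random regular graphs of diverging degree, and the periodic nearest-neighbor lattice in $d\to\infty$ dimensions.

We now connect these results with thermodynamics. Let $Z(\beta)=\int_Me^{-\beta V}ds$, where $ds$ is the invariant probability measure and $\beta=1/T>0$. For one spin, let $Q(h)=\ln\int_Xe^{h\cdot s}ds$ and $I(z)=\sup_h[h\cdot z-Q(h)]$. The function $I(z)$ is the least relative entropy of a distribution on $X$ with mean $z$, and it depends only on the numbers $p_a(z)$. The mean-field approximation is known to be exact under conditions like (4) [14]:

$$\ln Z(\beta)=W+o(N),\qquad W=\max_{m\in B^N}[-\beta V(m)-I(m)].\tag{12}$$

We recall the short argument, since one step is needed again. The minimax theorem and (4) give

$$\widetilde G(s):=\max_{h\in\beta K}[h\cdot s-Q(h)]=\inf_m[\beta\|s-m\|_K+I(m)]\ge-\beta V(s)-W.\tag{13}$$

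By (i), $\int e^{\widetilde G}ds\le e^{o(N)}$, which is the upper bound in (12). For the lower bound, use in the Gibbs variational principle a product measure with means $m_i$ and relative entropy $I(m)$. Its mean energy is at most $V(m)+\mathbb E\|s-m\|_K=V(m)+o(N)$, by (7).

Consider first isotropic pair interactions $V=-\frac12\sum_{i,j}J_{ij}\,s_i\cdot s_j$ of O(n) spins. The symmetric matrices $J$ may have entries of either sign, and we assume only that $\|J\|$ is bounded and $\mathrm{tr}J^2/N\to0$. Define

$$\tau(v)=\limsup_{N\to\infty}\frac1N\ln r(v),\qquad \psi(\beta)=\limsup_{N\to\infty}\frac1N\ln Z(\beta).$$

*The homological entropy $\tau$ equals $\ln2$ for $v>v_c=0$ and is smaller for $v<v_c$. Its slope*

$$\gamma=\lim_{v\uparrow v_c}\frac{\ln2-\tau(v)}{v_c-v}\in(0,\infty]$$

*exists. If $\gamma=\infty$, then $\psi\equiv0$ and there is no phase transition. If $\gamma<\infty$, then $\psi=0$ for $\beta\le n\gamma$ and $0<\psi\le C(\beta-n\gamma)^2$ for $\beta>n\gamma$. There is then a continuous transition, with*

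$$u_c=v_c,\qquad T_c=\frac1{n\gamma}.\tag{14}$$

To see this, let $\mu$ be the infimum of the $\nu\ge0$ for which $\max_{m\in B^N}[-2V(m)-\nu|m|^2]=o(N)$. Since $|m|^2\le N$,

$$-2V(m)\le\mu|m|^2+o(N)\qquad\text{for all }m.\tag{15}$$

On the other hand, for each $\nu\in(0,\mu)$ there are $c>0$ and, for infinitely many $N$, a profile $m^*$ with

$$-2V(m^*)\ge\nu|m^*|^2+cN.\tag{16}$$

For $v>0$, the choice $m=0$ in (5) gives $\tau(v)=\ln2$. For $v<0$, Eqs. (6), (10) and (15) give $\tau(v)\le\ln2-|v|/\mu$, to be read as $-\infty$ if $\mu=0$.

Conversely, let $|v|+\delta<c/2$ and choose $\theta>0$ with $V(\theta m^*)=N(v-\delta)$. By (16),

$$\theta^2\le2(|v|+\delta)/c<1,\qquad \theta^2|m^*|^2\le2N(|v|+\delta)/\nu .$$

Equation (10) implies $\ln2-S(z)\le|z|^2/2+|z|^4$. Using (6) and letting $\delta\to0$, we obtain $\tau(v)\ge\ln2-|v|/\nu-4v^2/c^2$. Since $\nu<\mu$ is arbitrary, $\gamma=1/\mu$.

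On the thermodynamic side, $I(z)\ge n|z|^2/2+c_n|z|^4$ on $B$ with $c_n>0$, and $I(z)=n|z|^2/2+O(|z|^4)$ near zero [19]. Equations (12) and (15) therefore yield

$$0\le\psi(\beta)\le\frac{[\max(\beta\mu-n,0)]^2}{16c_n}.$$

If $\beta\mu>n$, take $\nu\in(n/\beta,\mu)$ and insert $\theta m^*$ in (12). This gives $\psi\ge\beta c\theta^2/2-O(\theta^4)$, which is positive for small $\theta$. Finally, $\psi$ is convex, so the quadratic upper bound forces the mean energy $u=-\psi'$ to tend to $0$ as $\beta\downarrow n\gamma$. This proves the statement.

For the XY model on the complete graph, Eq. (11) gives $\gamma=1$ and $T_c=1/2$. Restoring the additive constant $1/2$ used in Ref. [2], we recover $v_c=u_c=1/2$. In general, however, $v_c$ is not the level at which $M_v$ fills $M$. On a bipartite graph it lies in the middle of the range of $V/N$.

With fields, anisotropies or many-body terms we claim no such coincidence of energies. The topology nevertheless still determines the thermodynamics. Let

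$$v_{\mathbf a}=\inf\{v:\ x^{\mathbf a}\text{ survives on }M_v\},$$

and let $\bar v(m)$ be a median of $v_{\mathbf a}$ when the $a_i$ are drawn independently with probabilities $p_a(m_i)$.

*For every potential of mean-field type and every $\beta>0$,*

$$\ln Z(\beta)=\sup_{m\in B^N}[-\beta N\bar v(m)-I(m)]+o(N).\tag{17}$$

The potential enters the right-hand side only through the levels $v_{\mathbf a}$. Two potentials of mean-field type with the same levels thus have the same free energy in the thermodynamic limit, and the same phase transitions of every order.

The proof of the lower bound in (6) showed that $x^{\mathbf a}$ survives on $U\subset M_{V(m)/N+\delta}$ with probability at least $3/4$. Hence $N\bar v(m)\le V(m)+o(N)$, and the supremum in (17) is at least $W-o(N)$.

For the converse, fix $m$ with $I(m)<\infty$. Rotating each $m_i$ so that the upper bound in (1) is attained does not change $I(m)$. It follows that $\mathbb E\lambda_{\mathbf a}(h)\le Q(h)+I(m)$ for every $h$. By (7), with probability at least $3/4$,

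$$\lambda_{\mathbf a}(h)\le Q(h)+I(m)+o(N)\qquad\text{for all }h\in\beta K.$$

Some such $\mathbf a$ also has $v_{\mathbf a}\le\bar v(m)$, so that $x^{\mathbf a}$ survives on $M_v$ with $v=\bar v(m)+1/N$. Applying (8) to a near-maximizer of $h\cdot s-Q(h)$ gives a point $s\in M_v$ with $\widetilde G(s)\le I(m)+o(N)$. By (13), $-\beta N\bar v(m)-I(m)\le W+o(N)$. Together with (12), this proves (17).

The entropy $\tau$ also has a thermodynamic meaning of its own. Let $e_j=N\inf\{v:r(v)\ge j\}$, for $j=1,\dots,q^N$, be the energies at which $r$ jumps. By (4) they lie in an interval of length $2RN$. Dividing it into pieces of length $\delta N$ and applying (6) gives

$$\ln\sum_je^{-\beta e_j}=\max_{m\in B^N}[S(m)-\beta V(m)]+o(N).\tag{18}$$

Now let $\hat H=D^{-1}\sum_{\langle ij\rangle}\hat H_{ij}$, with $\|\hat H_{ij}\|\le1$, be a quantum Hamiltonian for $q$-level spins on a graph of maximal degree $D$. Its expectation in product states, $V(m)=\mathrm{tr}[\hat H\bigotimes_im_i]$, is a classical potential for $X=\mathbb{CP}^{q-1}$. It is of mean-field type with $\eta=O(D^{-1/2})$.

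The maximum in (18) is then the product-state approximation to $\ln\mathrm{tr}\,e^{-\beta\hat H}$. Bergamaschi [20] proved that, for a sum of $\ell$ two-body terms of norm at most one, the best product state gives the free energy to within $O(N^{1/3}\ell^{2/3})$ at any temperature. After division by $D$, this error is $O(ND^{-1/3})$. Therefore, as $N,D\to\infty$,

$$\ln\sum_je^{-\beta e_j}=\ln\mathrm{tr}\,e^{-\beta\hat H}+o(N).\tag{19}$$

For a single spin the $e_j$ are exactly the eigenvalues of the Hamiltonian, by the Courant–Fischer principle, and (19) is a many-body form of that principle. For the spin-$\frac12$ XY model, the maximum in (18) is reached with all Bloch vectors in the plane, and it coincides with the maximum for $X=S^1$. Thus the topological changes of the classical XY model reproduce the free energy of the quantum one.

Two systems without a transition show why the slope $\gamma$ is the relevant feature. The complete-graph antiferromagnet is obtained from the ferromagnet by $V\to-V$. It has exactly the same critical points, so their number cannot separate the two cases. But its $M_v$ is empty for $v<0$, so $\tau$ has a jump instead of a corner, and $\gamma=\infty$.

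The open XY chain lies outside our class but can be treated directly. In bond angles, $V=-\sum_i\cos\vartheta_i$ is a sum of independent height functions, each of them a perfect Morse function on its circle. Hence $r(v)=2\sum_j\binom{N-1}{j}$, summed over $2j\le N-1+Nv$. For $-1<v\le0$ this gives $\tau(v)=S(z)$ with $|z|=|v|$. The entropy reaches $\ln2$ with zero slope, and again there is no corner.

We close with the scope of these results. The bound (6) is uniform in $N$, so it gives the homological entropy of a lattice of fixed large connectivity to any prescribed accuracy. It does not locate singularities at fixed connectivity, and it does not cover the Sherrington–Kirkpatrick scaling, where $\mathrm{tr}J^2$ is of order $N$. Equation (17) uses the product structure of $M$, through the monomials, and the invariant single-spin measure, through $I$. It does not conflict with the counterexamples of Refs. [7,8], whose spins are noncompact. Within the class (4), the question raised in Ref. [2] has a definite answer: the topological changes that make a monomial of $H^*(M)$ appear suffice to determine the thermodynamics.

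---

[1] L. Caiani, L. Casetti, C. Clementi and M. Pettini, Phys. Rev. Lett. **79**, 4361 (1997).

[2] L. Casetti, E. G. D. Cohen and M. Pettini, Phys. Rev. Lett. **82**, 4160 (1999); cond-mat/9810406.

[3] L. Casetti, M. Pettini and E. G. D. Cohen, J. Stat. Phys. **111**, 1091 (2003).

[4] L. Angelani, L. Casetti, M. Pettini, G. Ruocco and F. Zamponi, cond-mat/0406760; L. Angelani and G. Ruocco, arXiv:0711.1085.

[5] M. Farber and V. Fromm, arXiv:1010.1388, where the growth rate of the total Betti number is proposed as an indicator of phase transitions.

[6] M. Kastner, Rev. Mod. Phys. **80**, 167 (2008).

[7] D. A. Garanin, R. Schilling and A. Scala, cond-mat/0405190; I. Hahn and M. Kastner, cond-mat/0506649.

[8] M. Kastner and D. Mehta, Phys. Rev. Lett. **107**, 160602 (2011).

[9] M. Gori, R. Franzosi, G. Pettini and M. Pettini, arXiv:2207.05077.

[10] D. Cimasoni and R. Delabays, arXiv:1811.10263.

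[11] L. Di Cairano, arXiv:2603.29074.

[12] L. Casetti, C. Nardini and R. Nerattini, Phys. Rev. Lett. **106**, 057208 (2011).

[13] M. Bertelson and M. Gromov, *Dynamical Morse entropy* (2004), arXiv:2406.14410.

[14] S. Chatterjee and A. Dembo, arXiv:1401.3495; R. Eldan, arXiv:1612.04346; J. Yan, arXiv:1703.08887; T. Austin, arXiv:1810.07278. The Gaussian-width condition in (4) is Eldan's. The condition $\mathrm{tr}J^2=o(N)$ is due to A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).

[15] For spheres these facts are elementary. For matrices they are Weyl's perturbation bound, von Neumann's trace inequality and the Gibbs variational principle; see R. Bhatia, *Matrix Analysis* (Springer, 1997).

[16] A. Hatcher, *Algebraic Topology* (Cambridge University Press, 2002).

[17] If $|V-V'|\le\epsilon N$, the sublevel sets are nested, so $r_V(v-\epsilon)\le r_{V'}(v)\le r_V(v+\epsilon)$. By contrast, a ripple of arbitrarily small amplitude can add any number of components to $M_v$.

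[18] The inequality states that $K$ has a $\rho$-net of at most $\exp[C(\mathbb E\|g\|_K)^2/\rho^2]$ points, with $C$ universal. See M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Chap. 3.

[19] On the sphere, $e^{Q(h)}=\sum_{k\ge0}|h|^{2k}/[2^kk!\,n(n+2)\cdots(n+2k-2)]$. Termwise comparison gives $e^{Q(h)}\le e^{|h|^2/2n}-|h|^4/[4n^2(n+2)]$. Hence $Q(h)\le|h|^2/2n-c'|h|^4$ for $|h|\le n$, with $c'>0$, and the choice $h=nz$ gives the lower bound on $I$. The expansion of $I$ near zero follows from $Q(h)=|h|^2/2n+O(|h|^4)$.

[20] T. Bergamaschi, arXiv:2210.08680, building on F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).
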